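\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Quasi-hermiticity and Its Collapse in the Transverse Ising Model\\ with a Complex Longitudinal Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-hermitian transverse Ising ring of Deguchi and Ghosh is extended by a complex longitudinal field and analysed for an arbitrary number $N$ of sites. The Yang-Lee spin chain is a special case. A real spectrum requires the new field to be real or purely imaginary. For a weak imaginary field, a positive metric is constructed for every $N$ and all but finitely many couplings. The main result is that this quasi-hermitian region collapses as the ring grows, even in the gapped paramagnetic phase. For almost every coupling in that phase, the threshold at which eigenvalues leave the real axis falls faster than any power of $N$, although no faster than $\exp(-CN\ln N)$. This holds for any prescribed spatial profile of the field, including a field on a single site. In the ordered phase, a uniform imaginary field is compatible with a real spectrum only if it is exponentially small in $N$.
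\end{abstract}
\maketitle

A non-hermitian Hamiltonian defines a unitary quantum theory if it is quasi-hermitian, that is, hermitian with respect to some positive metric \cite{bb,sgh}. This requires every eigenvalue to be real, however high in the spectrum it lies. For a many-body system, the requirement is useful only if it can be met as the number of constituents grows. Deguchi and Ghosh \cite{dg} found an Ising chain with a complex transverse field for which this is so. Their metric is a product of one-site operators, and their condition on the field does not involve the number of sites $N$. They pointed out that no corresponding result for general $N$ was available when the longitudinal field is imaginary.

In this letter we add a complex longitudinal field to their model and treat all $N$. We construct a metric for weak imaginary fields and bound its range of validity from below. We then prove the main result: for almost every coupling in the paramagnetic phase, the interval of imaginary fields around zero with an entirely real spectrum shrinks faster than any power of $N$. The proof has three steps. We bound the threshold by the inverse susceptibility of an arbitrary eigenstate. We construct pairs of levels of opposite parity that are extremely close but comparatively strongly coupled. We then show that, for most couplings, the other levels cannot cancel the contribution of such a pair to the susceptibility. A shorter argument covers a uniform field in the ordered phase.

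The chain in a uniform imaginary field was studied by von Gehlen \cite{vg} as a lattice realization of the Yang-Lee edge singularity \cite{edge}, and it remains a standard model for this purpose \cite{act}. In that context one follows the lowest levels, which in the paramagnetic phase are found to stay real up to a nonzero critical field. Our result shows that they are no guide to the existence of a metric on the whole Hilbert space.

The closest earlier work is that of Castro-Alvaredo and Fring \cite{cf}. They obtained metrics for von Gehlen's chain, exactly or perturbatively, for small $N$, and for all $N$ when the Ising coupling vanishes. Starkov, Fistul and Eremin \cite{sfe} studied an open chain in a staggered imaginary field. Using two-level reductions and numerical spectra, they described how levels of opposite parity produce exceptional points, and they noted the very small thresholds of the ordered phase. Thresholds for other local non-hermitian terms are examined in Ref.~\cite{mj}. General perturbative criteria for real and non-real spectra are given in Refs.~\cite{cgs,ams}. A two-level argument needs the pair to be isolated from the other levels, and such isolation is not available in a dense many-body spectrum. To our knowledge, it has not been proved before that the threshold tends to zero in the paramagnetic phase.

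Consider a ring of $N\ge3$ sites with the Hamiltonian
\be
H=-\frac12\sum_{j=1}^N\left(J\sigma^z_j\sigma^z_{j+1}+\epsilon_1\sigma^+_j+\epsilon_2\sigma^-_j+\epsilon_3\,b_j\sigma^z_j\right),
\qquad \sigma^\pm=\tfrac12(\sigma^x\pm i\sigma^y).
\ee
Here $J\neq0$ is real, $\epsilon_{1,2,3}$ are complex, and the profile $b=(b_j)$ is real with $\max_j|b_j|=1$. We assume $\epsilon_1\epsilon_2=\beta^2$ with $\beta>0$, which is the condition of Ref.~\cite{dg}. The model of that paper is the case $\epsilon_3=0$, up to normalization, and its similarity transformation still applies. With $e^\zeta=\epsilon_1/\beta$ and $V=\prod_je^{-\zeta\sigma^z_j/2}$,
\be
VHV^{-1}=\beta\,(H_0+gM),\qquad
H_0=-\frac12\sum_j(\lambda\sigma^z_j\sigma^z_{j+1}+\sigma^x_j),\qquad
M=-\frac12\sum_jb_j\sigma^z_j,
\ee
where $\lambda=J/\beta$, $g=\epsilon_3/\beta$ and $\|M\|\le N/2$. Conjugation by $\prod_j\sigma^y_j$ maps $H_0(\lambda)+gM$ to $-(H_0(-\lambda)+gM)$, so we may take $\lambda>0$.

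If $g$ is real, $H$ is quasi-hermitian for all $N$ with the metric $V^\dagger V$. On the other hand,
\[
\Tr(H_0+gM)^2=2^{N-2}\Big[N(1+\lambda^2)+g^2\sum_jb_j^2\Big],
\]
so a real spectrum requires $g^2$ to be real. The remaining case is $g=i\kappa$ with $\kappa$ real, which for $b_j=1$ is von Gehlen's chain. Define the threshold
\be
\kappa_N(\lambda)=\sup\{\kappa_0\ge0:\ H_0+i\kappa M\text{ has a real spectrum for all }|\kappa|\le\kappa_0\}.
\ee

The main result is the following. \emph{For every compact interval $I\subset(0,1)$ and all $B,D>0$, there is a constant $C$, independent of $N$ and of the profile, such that}
\be
\meas\{\lambda\in I:\ \kappa_N(\lambda)\ge N^{-B}\}\le CN^{-D}.
\label{main}
\ee
Here $\meas$ is Lebesgue measure, and the set is closed by continuity of the eigenvalues. Fix any profile for each $N$. Taking $D=2$ and applying the Borel-Cantelli lemma gives
\be
\lim_{N\to\infty}N^B\kappa_N(\lambda)=0\quad\text{for all }B,\ \text{for almost every }\lambda\in(0,1).
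\label{ae}
\ee

Before proving (\ref{main}), we show that there is a quasi-hermitian interval for each $N$. The parity $K=\prod_j\sigma^x_j$ commutes with $H_0$ and anticommutes with $M$. Let $\Delta_N(\lambda)$ be the distance between the spectra of $H_0$ in the sectors $K=+1$ and $K=-1$. The resultant of the two characteristic polynomials is a polynomial in $\lambda$ with rational coefficients. It is nonzero because $\Delta_N(0)=1$. Hence $\Delta_N(\lambda)>0$ except at finitely many algebraic $\lambda$.

Let $|\kappa|<\Delta_N/N$. Since $H_0$ is hermitian, every eigenvalue of $L=H_0+i\kappa M$ lies within $|\kappa|N/2$ of a level of $H_0$. Let $\mathcal D_\pm$ be the union of the open discs of radius $\Delta_N/2$ around the levels with $K=\pm1$. These two sets are disjoint, and the corresponding spectral projections of $L$ are given by the geometrically convergent series
\be
\Pi_\pm=\sum_{m\ge0}(i\kappa)^m\oint_{\partial\mathcal D_\pm}\frac{dz}{2\pi i}\,
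(z-H_0)^{-1}\left[M(z-H_0)^{-1}\right]^m .
\ee
Put $\eta=K(\Pi_+-\Pi_-)$. From $L^\dagger=KLK$ we get $\Pi_\pm^\dagger=K\Pi_\pm K$, so $\eta$ is hermitian and $\eta L=L^\dagger\eta$. It is invertible because $(\Pi_+-\Pi_-)^2=1$. It is continuous in $\kappa$ and equals the identity at $\kappa=0$, so it is positive definite. Thus
\be
\eta_+=V^\dagger K(\Pi_+-\Pi_-)V
\label{metric}
\ee
is a metric for $H$, and $\kappa_N\ge\Delta_N/N$. This is the finite-dimensional form of the classical Krein-space stability argument; see Ref.~\cite{ams} for operator versions.

To go further we need the exact solution of $H_0$ \cite{lsm}. Put $h=\pi/N$. Let $\NS$ and $\RR$ be the odd and the even multiples of $h$ modulo $2\pi$, and let $s_k=+1$ on $\NS$ and $s_k=-1$ on $\RR$. For $\lambda<1$, the normalized eigenstates with $K=+1$ are labelled by the sets $Q\subset\NS$ with $|Q|$ even. Those with $K=-1$ are labelled by the sets $P\subset\RR$ with $|P|$ odd. For $\lambda>1$ both $|Q|$ and $|P|$ are even. The total momentum of a state is the sum of its labels, and
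\be
E_Q=\sum_{q\in Q}\omega(q)-\frac12\sum_{q\in\NS}\omega(q),\quad
E_P=\sum_{p\in P}\omega(p)-\frac12\sum_{p\in\RR}\omega(p),\quad
\omega(k)=\sqrt{1+\lambda^2-2\lambda\cos k}.
\ee
The spin matrix elements are given by the formula of Bugrij and Lisovyy \cite{bl}, proved in Refs.~\cite{ff} and recorded for both phases in Ref.~\cite{gfe}. In our normalization it reads
\be
|\langle P|\sigma^z_j|Q\rangle|^2=|1-\lambda^{-2}|^{\frac14}\,\lambda^{\frac12(|Q|-|P|)^2}\,\xi_N
\prod_{k\in Q\cup P}\frac{e^{s_k\phi(k)}}{N\omega(k)}
\prod_{\{k,k'\}\subset Q\cup P}\left[\frac{2S(k,k')}{\omega(k)+\omega(k')}\right]^{2s_ks_{k'}} .
\label{form}
\ee
The last product runs over unordered pairs of distinct momenta, and
\[
S(k,k')=\Big|\sin\frac{k-k'}2\Big|,\qquad
\phi(k)=\sum_{k'\in\NS\cup\RR}s_{k'}\ln[\omega(k)+\omega(k')],\qquad
\ln\xi_N=-\frac14\sum_{k\in\NS\cup\RR}s_k\phi(k).
\]
By translation invariance of $H_0$,
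\be
w_{QP}:=|\langle P|M|Q\rangle|^2=\frac14\Big|\hat b\Big(\sum_Pp-\sum_Qq\Big)\Big|^2\,|\langle P|\sigma^z_1|Q\rangle|^2,
\qquad \hat b(k)=\sum_jb_je^{ijk}.
\label{weight}
\ee
Completeness gives $\sum_Pw_{QP}\le\|M\|^2\le N^2/4$.

For a smooth periodic function $f$ with Fourier coefficients $f_m$,
\be
\sum_{k\in\NS\cup\RR}s_kf(k)=-2N\sum_{l\ \rm odd}f_{lN}.
\label{poisson}
\ee
Consequently $\phi$, $\ln\xi_N$ and the vacuum energy difference $v=-\frac12\sum_ks_k\omega(k)$ decay faster than any power of $N$. So do their first two $\lambda$-derivatives. The decay is uniform on compact sets of $\lambda$ that avoid $1$.

The range of the metric (\ref{metric}) can now be estimated. Fix $0<a<a'<1$. Each difference $f(\lambda)=E_Q-E_P$ extends analytically to the unit disc, where $|f|\le2N$. Its value $f(0)=|Q|-|P|$ is an odd integer. By Jensen's formula, $f$ has $O(\ln N)$ zeros $z_i$ in $|\lambda|\le a'$. Divide $f$ by the Blaschke product of these zeros. The quotient $\tilde f$ obeys $|\tilde f|\le2N$ and $|\tilde f(0)|\ge1$. Harnack's inequality for $\ln(2N/|\tilde f|)$ then gives
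\[
|f(\lambda)|\ge N^{-C}\prod_i\tfrac12|\lambda-z_i|\qquad(|\lambda|\le a).
\]
There are fewer than $4^N$ pairs $(Q,P)$. The real $\lambda$ within $5^{-N}$ of any of their zeros therefore have measure $O((4/5)^N\ln N)$, which is summable. By the Borel-Cantelli lemma, for almost every $\lambda\in(0,1)$ there is a $C$ such that
\be
\kappa_N(\lambda)\ge\Delta_N(\lambda)/N\ge e^{-CN\ln N}\quad\text{for all large }N.
\label{lower}
\ee

We turn to the proof of (\ref{main}). The first step is an inequality that needs no isolation of levels. \emph{If $\kappa_N>0$, then $w_{QP}=0$ whenever $E_Q=E_P$, and for every $Q$}
\be
|\chi_Q|\le\frac N{4\kappa_N},\qquad \chi_Q:=\sum_{P:\,E_P\ne E_Q}\frac{w_{QP}}{E_Q-E_P}.
\label{susc}
\ee
To see this, let $u(g)$ be the largest value of $|\im E|$ over the eigenvalues $E$ of $H_0+gM$, for complex $g$. It is the larger of the logarithms of the spectral radii of $e^{\pm i(H_0+gM)}$. Vesentini's theorem \cite{ves} states that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. Hence the continuous function $u$ is subharmonic. Taking the expectation value in an eigenvector shows that $u(g)\le\frac N2|\im g|$.

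Let $\Omega$ be the upper half-plane with the segment $[0,i\kappa_N]$ removed. Then $u=0$ on $\partial\Omega$. On $\Omega$ there is an analytic branch of $\sqrt{g^2+\kappa_N^2}$ with positive imaginary part, and it equals $g+O(1/|g|)$ at infinity. The maximum principle yields
\be
u(g)\le\frac N2\,\im\sqrt{g^2+\kappa_N^2},\qquad g\in\Omega.
\label{maxp}
\ee
Let $E$ be a level of $H_0$ with eigenprojection $\Pi$. The eigenvalues that issue from it are analytic at $g=0$, of the form $E+\mu_ig+\chi_ig^2+O(g^3)$ with real coefficients. The $\mu_i$ are the eigenvalues of $\Pi M\Pi$ on the range of $\Pi$. If they all vanish, the $\chi_i$ are the eigenvalues of the hermitian operator $\Pi M(1-\Pi)(E-H_0)^{-1}M\Pi$ on that range \cite{kato}. At $g=te^{i\pi/4}$ with $t\downarrow0$, Eq.~(\ref{maxp}) becomes
\[
\Big|\frac{\mu_it}{\sqrt2}+\chi_it^2\Big|\le\frac{Nt^2}{4\kappa_N}+O(t^3).
\]
Thus $\mu_i=0$ and $|\chi_i|\le N/(4\kappa_N)$. Taking the expectation value of the second-order operator in $|Q\rangle$ proves (\ref{susc}).

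The second step is the construction of close levels. Fix $\lambda_*\in(0,1)$ and an even integer $n>(1+\lambda_*)/(2\lambda_*)$. Let $A\ge2$ be any integer, and put
\[
C_0=2n^2+2n+1,\qquad \nu=n+2^A-2 .
\]
It is essential that $C_0$ does not depend on $A$. Until the end of the proof of (\ref{main}), $N$ is large, and $c,C$ and implied constants may depend on $\lambda_*$, $n$ and $A$. They do not depend on $N$, on the profile, or on the point $\lambda_0$ below.

\emph{There is a closed interval $I_1\subset(0,1)$, with $\lambda_*$ in its interior, such that for every $\lambda_0\in I_1$ one can find states $Q$ and $P_0$ with $|Q|=\nu$, $|P_0|=\nu+1$ and}
\begin{align}
|E_Q-E_{P_0}|&\le CN^{-A} &&\text{at }\lambda=\lambda_0, \label{close}\\
w_{QP_0}&\ge cN^{-C_0} &&\text{on }I_1, \label{strong}\\
\omega(q)&\ge(1+\lambda)\Big(1-\frac1{4\nu}\Big) &&\text{on }I_1,\text{ for all }q\in Q. \label{top}
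\end{align}

We first fix the ranges of the momenta. For $\lambda$ near $\lambda_*$ and any $k$, the equation
\be
\omega(k)+n\,\omega(p)=n\,\omega(\pi)
\label{core}
\ee
requires $\omega(p)$ to lie between $(1+\lambda)(1-1/n)$ and $1+\lambda-(1-\lambda)/n$. By the choice of $n$, both numbers are strictly between $\omega(0)$ and $\omega(\pi)$. So (\ref{core}) has a solution $p$ in a fixed compact subset of $(0,\pi)$. Choose $\theta>0$ so small that this subset lies in $(0,\pi-\theta)$ and $\cos(\theta/2)\ge1-1/(4\nu)$. Since $\omega(\pi+x)\ge(1+\lambda)\cos(x/2)$, every momentum within $\theta$ of $\pi$ satisfies (\ref{top}).

No $k$-derivative of the analytic, periodic, nonconstant function $\omega$ vanishes identically. We can therefore choose $I_1$ and a closed interval $W\subset(\pi-\theta,\pi)$ of positive length such that $\partial_k^d\omega$ has no zero on $W\times I_1$ for $2\le d\le A$. Fix disjoint closed subintervals $W_2,\dots,W_A$ of $W$, each of positive length.

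The two states start from a core of $n$ and $n+1$ particles. By Parseval's identity and $|\hat b(k)|=|\hat b(-k)|$, there is $k_0\in\RR\cap[-\pi,0]$ with $|\hat b(k_0)|\ge1$. Put into $Q$ the $n/2$ largest odd multiples of $h$ in $(0,\pi)$, together with their negatives. Put into $P_0$ the momentum $k_0$ and $n/2$ consecutive even multiples of $h$, together with their negatives. These multiples are taken within $O(h)$ of the solution of (\ref{core}) for $k=k_0$ and $\lambda=\lambda_0$. If one of them equals $-k_0$, we shift them all by $nh$. The total momenta of the two cores differ by $k_0$, and their energies at $\lambda_0$ differ by $O(h)$.

We now reduce the energy mismatch by one power of $h$ at a time, using a variant of Prouhet's construction \cite{prouhet}. Suppose that, for some $d$ with $2\le d\le A$, the mismatch is at most $C_{d-1}h^{d-1}$. Take odd positive integers $t$ and $s$ with $3^{d-1}t\le s\le|W_d|/(2h)$, and set
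\[
(a_1,\dots,a_d)=(t,3t,\dots,3^{d-2}t,\,s).
\]
Let $\ell h$ be one of the first two multiples of $h$ in $W_d$. The $2^d$ momenta
\be
\Big(\ell+\sum_{i=1}^de_ia_i\Big)h,\qquad e_i\in\{0,1\},
\label{cube}
\ee
are distinct and lie in $W_d$. Half of them are odd multiples of $h$, and we add these to $Q$. We add the other half to $P_0$. Since every $a_i$ is odd, the change in $E_Q-E_{P_0}$ is a mixed finite difference of order $d$, namely
\be
(-1)^{\ell+d+1}\int_0^{a_1h}\!\!\cdots\!\int_0^{a_dh}\omega^{(d)}(\ell h+x_1+\dots+x_d)\,dx_d\cdots dx_1 .
\label{diff}
\ee
The same formula with $k$ in place of $\omega(k)$ shows that the difference of the total momenta is unchanged.

The integrand in (\ref{diff}) has a fixed sign, and its modulus lies between two positive constants. We choose the parity of $\ell$ so that (\ref{diff}) opposes the existing mismatch. Now let $s$ run through its allowed values, for fixed $t$. The modulus of (\ref{diff}) starts at $O(h^d)$ and grows in steps of size $O(h^d)$. It ends above $c\,t\,h^{d-1}$, with $c$ independent of $t$. Fix $t$, independently of $N$, so that $ct>C_{d-1}$. Some $s$ then reduces the mismatch to at most $C_dh^d$. Doing this for $d=2,\dots,A$ adds $2^A-2$ particles to each state and gives (\ref{close}) and (\ref{top}).

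It remains to check (\ref{strong}). The factor $|\hat b|^2$ in (\ref{weight}) is at least $1$. In (\ref{form}), everything except the factors $1/N$ and the sines is bounded below by a positive constant. Any two distinct momenta in $\NS\cup\RR$ satisfy $1/N\le S\le1$. The core has $2n+1$ particles and $n^2$ pairs within the same sector, so the factors involving only the core give at least $N^{-(2n+1)-2n^2}=N^{-C_0}$.

Group the momenta (\ref{cube}) into pairs $(q,p)$ that differ only in $e_1$, so that $|q-p|=th$. Each such pair contributes its own factor $N^{-2}S(q,p)^{-2}\ge(2/\pi t)^2$. The remaining sines combine into a bounded number of ratios $[S(k,q)/S(k,p)]^{\pm2}$, where $k$ is another occupied momentum. We have $|S(k,q)-S(k,p)|\le\pi t/(2N)$, and both sines are at least $1/N$. Each ratio is therefore bounded below by a constant, which proves (\ref{strong}). In other words, the added particles sit at the kinematic poles of the form factor \cite{gfe} and cost no power of $N$.

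The third step is to exclude cancellation in $\chi_Q$. Fix a closed interval $I_0$ inside the interior of $I_1$, with $\lambda_*$ in its own interior. Take $\lambda_0\in I_0$ and the state $Q$ just constructed. For any $P$ write $\delta_P(\lambda)=E_Q-E_P$. We claim that every level $E_P$ that crosses $E_Q$ does so in the same direction. More precisely, with $\gamma=\frac13\min_{I_1}(1-\lambda)$,
\be
\lambda\in I_1,\quad|\delta_P(\lambda)|\le\gamma\qquad\Longrightarrow\qquad\delta_P'(\lambda)\ge\gamma/4 .
\label{mono}
\ee
Indeed, (\ref{top}) gives
\[
\sum_Q\omega\ge(1+\lambda)\Big(\nu-\frac14\Big),\qquad\sum_Q\frac1\omega\le\frac{\nu+1/3}{1+\lambda}.
\]
Recall that $\omega\le1+\lambda$. If $|P|\le\nu-1$, the first bound gives $\delta_P\ge\frac34-o(1)>\gamma$. As $|P|-\nu$ is odd, the hypothesis of (\ref{mono}) forces $|P|\ge\nu+1$. The identity $2\lambda\,\partial_\lambda\omega=\omega-(1-\lambda^2)/\omega$ now yields
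\[
2\lambda\,\delta_P'=\delta_P+(1-\lambda^2)\Big(\sum_P\frac1\omega-\sum_Q\frac1\omega\Big)+2\lambda v'-v
\ \ge\ -\gamma+\frac23(1-\lambda)-o(1)\ \ge\ \frac\gamma2 ,
\]
and (\ref{mono}) follows.

By (\ref{mono}), $\delta_P$ has at most one zero $\lambda_P$ in $I_1$. If it has none, then $|\delta_P|\ge c$ on $I_0$, because a sufficiently small value would force a zero nearby. Such states contribute $O(N^2)$ in total to $\chi_Q$.

If $\delta_P$ has a zero, then $|P|$ is bounded independently of $N$, because each particle carries an energy of at least $1-\lambda$. Thus $\delta_P'$ and $\delta_P''$ are uniformly bounded on $I_1$. Together with (\ref{mono}), this gives $\delta_P=(\lambda-\lambda_P)G_P$ with $c\le G_P\le C$ and $|G_P'|\le C$. Moreover, by (\ref{form}) and (\ref{weight}), either $w_{QP}$ vanishes identically or $|\partial_\lambda\ln w_{QP}|\le C$ on $I_1$. Hence
\[
\frac{w_{QP}(\lambda)}{\delta_P(\lambda)}=\frac{\rho_P}{\lambda-\lambda_P}+O\big(w_{QP}(\lambda)\big),
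\qquad\rho_P=\frac{w_{QP}(\lambda_P)}{G_P(\lambda_P)}\ge0 .
\]
Summing over $P$, we obtain, for $\lambda\in I_0$ other than the finitely many $\lambda_P$,
\be
\chi_Q(\lambda)=F(\lambda)+O(N^2),\qquad F(\lambda)=\sum_P\frac{\rho_P}{\lambda-\lambda_P}.
\label{poles}
\ee
By (\ref{close}), (\ref{strong}) and (\ref{mono}), one of these poles lies within $r=CN^{-A}$ of $\lambda_0$ and has a residue $\rho\ge cN^{-C_0}$.

A sum of poles with positive residues is rarely small near a strong pole. The following estimate is a local version of an argument that goes back to Boole \cite{boole}. Let $U=[\lambda_0-r,\lambda_0+r]$ and $z=\lambda_0+ir$. All terms of $\im F(z)$ have the same sign, so $|\im F(z)|\ge\rho/(2r)$. For real $y\ne0$, the solutions $x_i$ of $F(x)=y$ are real and simple, with $F'(x_i)<0$. The partial fraction expansion of $1/(F-y)$ then gives
\[
\sum_i\frac{r}{|F'(x_i)|\,|z-x_i|^2}=\im\frac1{F(z)-y}\le\frac1{|\im F(z)|}\le\frac{2r}\rho .
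\]
For $x_i\in U$ we have $|z-x_i|^2\le2r^2$, so $\sum_{x_i\in U}|F'(x_i)|^{-1}\le4r^2/\rho$. Integrating over $|y|\le T$ gives
\be
\meas\{\lambda\in U:\ |F(\lambda)|\le T\}\le\frac{8Tr^2}\rho .
\label{level}
\ee

We can now complete the proof, and we may assume $B\ge1$. Suppose that $\lambda\in U\cap I_0$ is none of the $\lambda_P$ and that $\kappa_N(\lambda)\ge N^{-B}$. Then (\ref{susc}) and (\ref{poles}) give $|F(\lambda)|\le T=CN^{B+1}$. Cover $I_0$ by $O(1/r)$ intervals $U$, each with its own state $Q$. By (\ref{level}),
\[
\meas\{\lambda\in I_0:\ \kappa_N(\lambda)\ge N^{-B}\}\le C\,T\,r\,N^{C_0}\le CN^{B+1+C_0-A}.
\]
Since $C_0$ does not depend on $A$, we may choose $A\ge B+D+C_0+1$. Finitely many intervals $I_0$ cover $I$. This proves (\ref{main}).

In the ordered phase the ground state already obstructs a real spectrum, and no couplings need be excluded. \emph{Let $\lambda>1$ and $b_j=1$. There is a constant $C(\lambda)$ such that, if $H_0+i\kappa M$ has a real spectrum at a given $\kappa$, then}
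\be
|\kappa|\le C(\lambda)\,\lambda^{-N}.
\label{ordered}
\ee
Take $\kappa>0$ and put $Z(\tau,g)=\Tr e^{-\tau(H_0+gM)}$. The Lee-Yang theorem for a ferromagnet in a transverse field \cite{ly} states that all zeros of $Z(\tau,\cdot)$ are purely imaginary. A real spectrum gives $Z(\tau,\pm i\kappa)>0$. So no zero lies on the circle $|g|=\kappa$ for any $\tau\ge0$. There are no zeros at $\tau=0$, and by the argument principle there are none in $|g|<\kappa$ for any $\tau$.

The function $f_\tau(g)=\tau^{-1}\ln[Z(\tau,g)/Z(\tau,0)]$ is therefore analytic in this disc, with $f_\tau(0)=0$. Let $E_0$ be the ground state energy of $H_0$. The bounds $|Z(\tau,g)|\le2^Ne^{-\tau(E_0-N|g|/2)}$ and $Z(\tau,0)\ge e^{-\tau E_0}$ give $\operatorname{Re}f_\tau\le N\kappa/2+N\tau^{-1}\ln2$. By Carath\'eodory's inequality, the coefficient of $g^2$ in $f_\tau$ has modulus at most $N/\kappa+O(1/\tau)$. The ground state $Q=\emptyset$ is simple by the Perron-Frobenius theorem, so this coefficient tends to $-\chi_\emptyset$ as $\tau\to\infty$. Hence $\kappa\le N/|\chi_\emptyset|$.

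All terms of $\chi_\emptyset$ have the same sign, and we keep only $P=\emptyset$. Its weight is at least $cN^2$ by (\ref{form}). Its energy denominator is $|v|$. Since $\omega$ is analytic and bounded in $|\im k|<\ln\lambda$, Eq.~(\ref{poisson}) gives $|v|\le CN\lambda^{-N}$. Thus $|\chi_\emptyset|\ge cN\lambda^N$, and (\ref{ordered}) follows.

We add four remarks.

(i) For a uniform field, consider the set of complex $g$ at which the spectrum is real for every $N\ge3$. It contains the real axis and lies in the union of the two axes. By (\ref{ae}) and (\ref{ordered}), for almost every $\lambda$ its connected component through $g=0$ is exactly the real axis. A continuous deformation of the Deguchi-Ghosh model by a uniform longitudinal field therefore stays quasi-hermitian for all $N$ only if it keeps their product metric $V^\dagger V$.

(ii) The threshold is a very irregular function of the coupling. At the crossing point $\lambda_{P_0}$, two degenerate states have $w_{QP_0}\ne0$, so $\kappa_N=0$ by the first step. Thus, for \emph{every} $\lambda_0\in(0,1)$ and every $A$, the threshold vanishes at some coupling within $O(N^{-A})$ of $\lambda_0$.

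(iii) The collapse is caused by the interaction. For $\lambda=0$ and a uniform field, $\kappa_N=1$ for all $N$ \cite{cf}, and the ground state gives equality in (\ref{susc}). For any $\lambda\in(0,1)$, the bands with $n$ and $n+1$ particles overlap once $n$ is large enough. The states used above have an excitation energy that stays bounded as $N\to\infty$, for each fixed $A$.

(iv) Several questions remain open. We have not shown that the exceptional null set in (\ref{ae}) is empty, and the critical point $\lambda=1$ is not covered. For $\lambda<1$, our bound concerns the real-spectrum interval around $\kappa=0$, and it does not exclude separate windows at larger $\kappa$. The exact rate of decay between (\ref{ae}) and (\ref{lower}) is undetermined. The proof also uses periodic boundary conditions, through (\ref{form}).

In summary, we have extended the quasi-hermitian transverse Ising model by a complex longitudinal field and treated it for an arbitrary number of sites. A weak imaginary field admits the metric (\ref{metric}) on every finite ring, for all but finitely many couplings. For almost every paramagnetic coupling and any prescribed profile, the threshold for a real spectrum decays faster than every power of $N$, but no faster than $e^{-CN\ln N}$. For a uniform field it is exponentially small throughout the ordered phase. At almost every coupling, then, the Yang-Lee chain has no quasi-hermitian interval around its hermitian limit that survives as $N\to\infty$.

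\end{document}
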